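# Embeddings of Spherical Latin Bitrades in Abelian Groups: Logarithmic Rank and NP-Hardness via Root Extraction

Claude

*Autonomous unpublished manuscript*

**Abstract:** A spherical latin bitrade is the pair formed by the white and the black faces of a face 2-coloured triangulation of the sphere. Each of the two mates is known to embed in a finite abelian group. We answer three questions about how simple this group can be made. Cavenagh and Wanless asked whether the trades that embed in cyclic groups can be characterised by their triangulations, and how best to compute a minimal embedding. We prove that embeddability in a cyclic group is NP-complete. We also prove that, for a trade of size $t$, the order of a minimal embedding is NP-hard to approximate within a factor $2^{t^\delta}$, for some $\delta>0$. Both statements hold for triangulations of treewidth at most four. Blackburn and McCourt asked whether the least rank of a group containing both mates can grow linearly in $t$. We show that it is less than $2\log_2 t$, which is the correct order of growth.

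*2020 Mathematics Subject Classification: Primary 05B15; Secondary 05C10, 20K01, 68Q17.*

**Contents**

1. Introduction
2. Triangulations, Solutions and Embeddings
3. Strips and the Extraction of Roots
4. The Rank of an Embedding
5. The Trade of a Labelled Graph
6. Equivalence of Colourings and Cyclic Embeddings
7. The Complexity of Cyclic and Minimal Embeddings
8. Open Questions

## 1. Introduction

A latin bitrade records the cells in which two latin squares differ. The *spherical* bitrades have a geometric description, due to Cavenagh and Lisoněk [CL]. Take a triangulation of the sphere whose faces are properly coloured white and black. Its vertices fall into three classes, called rows, columns and symbols, and each face has one vertex in each class. The white faces form a partial latin square $W$, the black faces form its mate $B$, and $t=|W|=|B|$ is the *size*.

Cavenagh and Wanless [CW] and, independently, Drápal, Hämäläinen and Kala [DHK] proved that $W$ occurs in the addition table of a finite abelian group. A canonical such group is computed in polynomial time from a Smith normal form. Blackburn and McCourt [BM] showed that the two mates have isomorphic canonical groups, and Bonetta-Martin and McCourt [BMM] studied which groups arise.

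The canonical group need not be the smallest or simplest group containing $W$. Write $\mu(W)$ for the least order of an abelian group in which $W$ embeds. Its growth is studied in [GW]. Write $\rho(W,B)$ for the least rank, that is, number of generators, of a finite abelian group in which both mates embed. We consider the following questions.

* Can the spherical trades that embed in cyclic groups be characterised by a property of their triangulations? [CW, Section 6, Q2]
* What is the best algorithm for finding a minimal embedding? [CW, Section 6, Q4]
* Is there a family of spherical bitrades for which $\rho(W,B)$ is linear in $t$? [BM, Section 6.2]

The closest earlier result is [CW, Corollary 7], which shows that the rank can be at least logarithmic in $t$. In particular, cyclic groups do not always suffice.

Our main tool is a subdivision of a black face whose algebraic effect is to adjoin one $n$-th root of a group element. In a cyclic group an element has at most $n$ such roots, while an embedding must keep different rows apart. We use the choice of a root as the colour of a vertex of a graph. Two adjacent vertices of the same colour would then require too many roots of a single element.

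Section 2 fixes the definitions, and Section 3 describes the subdivision. In Section 4 a short counting argument gives a negative answer to the third question.

**Theorem 1.** *Every spherical latin bitrade of size $t$ satisfies*
$$\rho(W,B)\;\le\;\lceil 2\log_2 t\rceil-2 .$$
*For every $k\ge2$ there is one of size $t=5k$ with $\rho(W,B)\ge\log_2(t/5)$.*

In Section 5 we associate a trade to a graph, and in Section 6 we compare its embeddings with the colourings of the graph. This leads to the main result, proved in Section 7.

**Theorem 2.** *From a graph $\Gamma_0$ with $n\ge2$ vertices one can construct, in time polynomial in $n$, a spherical trade $W$ and an integer $M$ with the following properties.*

1. *The triangulation of $W$ has treewidth at most $4$.*
2. *If $\Gamma_0$ is 3-colourable, then $W$ embeds in $\mathbb Z/M$ and $\mu(W)=M$.*
3. *If $\Gamma_0$ is not 3-colourable, then $W$ embeds in no cyclic group and $\mu(W)\ge 2^nM$.*

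**Corollary 3.** *It is NP-complete to decide whether a spherical latin trade embeds in a cyclic group. Moreover, there is a $\delta>0$ such that approximating $\mu(W)$ within a factor $2^{t^\delta}$ is NP-hard. Both statements hold for triangulations of treewidth at most $4$.*

This answers the first two questions in the sense of complexity theory. Unless P = NP, no efficiently testable property of the triangulation characterises cyclic embeddability. Under the same assumption, no polynomial time algorithm finds even a nearly minimal embedding.

## 2. Triangulations, Solutions and Embeddings

By a *triangulation* we mean a simple graph with at least four vertices, embedded in the sphere with triangular faces, together with a proper colouring of the faces in white and black. All degrees are even and at least $4$. The vertex set has a proper 3-colouring $V=R\sqcup C\sqcup S$, and we call $R$, $C$ and $S$ the *classes*.

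Each white face contains one vertex of each class, and each vertex lies in at least two white faces. Together with Euler's formula this gives
$$|V|=t+2,\qquad |R|,\,|C|,\,|S|\le t/2 .\tag{1}$$

A *solution* of $W$ in an abelian group $A$ is a map $f:V\to A$ such that
$$f(r)+f(c)+f(s)=0\qquad\text{for every white face }\{r,c,s\}.\tag{2}$$
An *embedding* is a solution that is injective on each class. Changing the sign of $f$ on $S$ gives the usual notion of a copy of $W$ in the addition table of $A$.

We may add constants $\alpha$, $\beta$ and $-\alpha-\beta$ to $f$ on the three classes. We can therefore assume that $f$ is *normalised*, meaning that it vanishes on one fixed row and one fixed column. For a prime $p$ we write $A[p]=\{a\in A: pa=0\}$.

**Theorem 4** ([CW, Theorem 6], [DHK, Theorem 5.7]). *Each mate of a spherical latin bitrade has an embedding in a finite abelian group.*

The next lemma is also essentially contained in these papers. We include a proof for the explicit bound.

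**Lemma 1.** *The values of a normalised solution generate a group of order at most $3^{t/2}$.*

*Proof:* After normalisation, (2) is a system of $t$ equations in $t$ unknowns. Its matrix has entries $0$ and $1$, with at most three nonzero entries per equation. If the determinant is nonzero, the group presented by the system has order at most $3^{t/2}$ by Hadamard's inequality. The values of any normalised solution generate a quotient of this group. It therefore suffices to show that a normalised real solution $f$ vanishes.

Let $H$ be the plane graph induced on $C\sqcup S$. Its faces are discs, one for each row, so $H$ is connected. Direct each edge of the dual graph from the row on its black side to the row on its white side. This digraph on $R$ is connected and has equal in- and out-degrees. Hence it is strongly connected.

The link of a row $r$ is a $2d$-cycle. Sum $f$ over its vertices, using each of its two perfect matchings in turn. By (2) we obtain
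$$d\,f(r)=\sum_{r\to r'}f(r').$$
By the maximum principle $f$ is constant on $R$, and hence zero there. Then $f(c)+f(s)=0$ on each edge of $H$, and the normalisation gives $f=0$. ∎

## 3. Strips and the Extraction of Roots

All our examples start from the *bipyramid* $\mathcal P_N$, for $N\ge2$. It has two rows $r_0,r_1$, and an equator made of columns $\gamma_i$ and symbols $\sigma_i$ with $i\in\mathbb Z/N$. Its faces are
$$\text{white: }\ \{r_0,\gamma_i,\sigma_i\},\ \{r_1,\gamma_i,\sigma_{i+1}\};\qquad
\text{black: }\ T_i=\{r_0,\gamma_i,\sigma_{i+1}\},\ \{r_1,\gamma_i,\sigma_i\}.$$
We normalise by $f(r_0)=f(\gamma_0)=0$. The solutions are then exactly the maps
$$f(r_1)=x,\qquad f(\gamma_i)=ix,\qquad f(\sigma_i)=-ix,\qquad\text{where } Nx=0.\tag{3}$$

The *defect* of a black face $\{a,b,c\}$ is $-(f(a)+f(b)+f(c))$. By (3), each $T_i$ has defect $x$.

Let $\{a,b,c\}$ be a black face of any triangulation, with its vertices listed in any order, and let $n\ge2$. We insert a *strip of length $n$ with base $a$* as follows. Put $b_0=b$ and $c_0=c$, and draw inside the face a path with new interior vertices,
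$$b_0,\ c_{n-1},\ b_1,\ c_{n-2},\ \dots,\ b_{n-1},\ c_0 .$$
Join $a$ to all interior vertices of the path. Place a new vertex $a'$ between the path and the edge $bc$, and join it to all vertices of the path. The vertices $a'$, $b_i$ and $c_i$ belong to the classes of $a$, $b$ and $c$ respectively. The new faces are
$$\begin{array}{llll}
\text{white:}&\{a,b_i,c_{n-i}\}\ \ (0<i<n),&\{a',b_i,c_{n-1-i}\}\ \ (0\le i<n);&\\[2pt]
\text{black:}&\{a',b_i,c_{n-i}\}\ \ (0<i<n),&F_i=\{a,b_i,c_{n-1-i}\}\ \ (0\le i<n),&\{a',b,c\}.
\end{array}$$

Every new edge has a new endpoint, so the graph remains simple. The new faces along the three old edges are black, so the face colouring remains proper. The size increases by $2n-1$.

The operation is a clique sum with $\mathcal P_n$ along a triangle. In the correspondence between triangulations and dissections of equilateral triangles, which goes back to Tutte [Tu] and is used in [DHK], it cuts one row of equal small triangles off a large one.

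**Lemma 2.** *Let $f$ be a solution for which $\{a,b,c\}$ has defect $d$. The extensions of $f$ over a strip of length $n$ with base $a$ correspond bijectively to the elements $y\in A$ with $ny=d$, through*
$$f(a')=f(a)+y,\qquad f(b_i)=f(b)+iy,\qquad f(c_i)=f(c)+iy .\tag{4}$$
*Each of the $n$ faces $F_i$ then has defect $y$.*

*Proof:* Given an extension, put $y=f(a')-f(a)$. For $0<i<n$, compare the equation of $\{a,b_i,c_{n-i}\}$ with those of $\{a',b_{i-1},c_{n-i}\}$ and $\{a',b_i,c_{n-1-i}\}$. This yields
$$f(b_i)=f(b_{i-1})+y,\qquad f(c_{n-i})=f(c_{n-i-1})+y,$$
and hence (4). Under (4), each of the $2n-1$ new equations reads $ny=d$. The defect of $F_i$ is $d-(n-1)y=y$. ∎

We call $y$ the *root* of the strip.

## 4. The Rank of an Embedding

The upper bound uses the familiar device of separating points by random linear maps, as in universal hashing [CaWe].

*Proof of Theorem 1:* By Theorem 4 there is an embedding $f$ of $W$ in a finite abelian group $A$. By (1), the number of unordered pairs of distinct vertices in a common class is at most
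$$\tfrac12\,(t+2)\left(\tfrac t2-1\right)<\tfrac{t^2}{4}.$$

Put $m=\lceil 2\log_2t\rceil-2$, so that $2^m\ge t^2/4$. Choose homomorphisms $\chi_1,\dots,\chi_m:A\to\mathbb Q/\mathbb Z$ independently and uniformly. A nonzero element $d\in A$ is killed by all of them with probability $\operatorname{ord}(d)^{-m}\le2^{-m}$. The expected number of pairs $\{u,v\}$ as above for which $f(u)-f(v)$ is killed is thus less than $1$.

For some choice, $(\chi_1,\dots,\chi_m)\circ f$ is therefore an embedding of $W$ in $(\mathbb Q/\mathbb Z)^m$. The same argument applies to $B$. The two embeddings take finitely many values. If $D$ is a common denominator of these values, both mates embed in $(\frac1D\mathbb Z/\mathbb Z)^m$, which has rank at most $m$.

The lower bound is a version of [CW, Corollary 7]. Insert a strip of length $2$ with base $r_0$ into each face $T_i$ of $\mathcal P_k$. The size is $2k+3k=5k$. By Lemma 2, a normalised embedding in $A$ sends the $k$ new rows to $k$ distinct solutions of $2y=x$. Hence $|A[2]|\ge k$, and $A$ has rank at least $\log_2k$. ∎

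## 5. The Trade of a Labelled Graph

A *labelled graph* is a finite simple graph $\Gamma$ whose components $K$ carry distinct primes $\ell_K$, such that
$$\deg(v)\le\tfrac43\,\ell_K\qquad\text{for all }v\in K.\tag{5}$$
We write $\ell_v=\ell_K$ for $v\in K$. A component $K$ is *good* if it has a proper colouring with $\ell_K-1$ colours, and *bad* otherwise. We number the vertices $0,\dots,\nu-1$ and denote the edge set by $E$.

Let $P$ be the least even integer with $P\ge\max_K\ell_K$ such that the open interval $(P,3P/2)$ contains at least $\nu+|E|$ primes. Assign distinct primes $q_v$ and $q_e$ in this interval to the vertices and edges, giving the smaller ones to the vertices. Then
$$q_v<q_e<2q_v,\qquad q_e+1\le\tfrac32P\qquad\text{for all }v\text{ and }e.\tag{6}$$
Let $N$ be the least prime exceeding $\nu(2P)^6$, and put
$$n_v=\ell_vq_v,\qquad M=N\prod_K\ell_K\prod_vq_v\prod_eq_e .$$
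All these primes are distinct, so $M$ is squarefree.

We construct the trade $W_\Gamma$ from $\mathcal P_N$ in two steps.

**Vertex strips.** For each vertex $v$, insert into $T_v$ a strip of length $n_v$ with $(a,b,c)=(r_0,\gamma_v,\sigma_{v+1})$. Denote its black faces through $r_0$ by $F_{v,j}$, for $0\le j<n_v$.

**Edge strips.** For each vertex $v$ and each edge $e$ at $v$, select $(q_e+1)/2$ of the faces $F_{v,j}$, using no face twice. There are enough faces, since (5) and (6) give
$$\sum_{e\ni v}\frac{q_e+1}2\;\le\;\frac43\ell_v\cdot\frac34P\;<\;n_v .$$
Into each selected face insert a strip of length $q_e$ whose base is the *column* of that face.

The resulting size is
$$t=2N+\sum_v(2n_v-1)+\sum_e(q_e+1)(2q_e-1).$$
By the prime number theorem, $P$, $N$ and $t$ are bounded by a polynomial in $\nu+\max_K\ell_K$. The construction takes time polynomial in the same quantity.

By (3) and Lemma 2, a normalised solution of $W_\Gamma$ is the same as a choice of elements $x$, $y_v$ and $z_{v,e,i}$, for $v\in e$ and $1\le i\le(q_e+1)/2$, subject only to
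$$Nx=0,\qquad n_vy_v=x,\qquad q_e\,z_{v,e,i}=y_v .\tag{7}$$

We call the vertices of $\mathcal P_N$ *old* and the others *new*. The values on the new vertices are listed below, where $z$ denotes the root of the edge strip in question.

| | rows | columns | symbols |
|---|---|---|---|
| vertex strip of $v$, with $0<j<n_v$ | $y_v$ | $vx+jy_v$ | $-(v+1)x+jy_v$ |
| strip for $e$ in $F_{v,j}$, with $0<k<q_e$ | $kz$ | $vx+jy_v+z$ | $-(v+1)x+(n_v-1-j)y_v+kz$ |

The colour of a vertex $v$ will be the element
$$w_v=q_vy_v,\qquad\text{which satisfies}\qquad \ell_vw_v=x.\tag{8}$$

## 6. Equivalence of Colourings and Cyclic Embeddings

We first extract colourings from an embedding.

**Lemma 3.** *Suppose $W_\Gamma$ embeds in a finite abelian group $A$. Then $M$ divides $|A|$. If $\Gamma$ has $b\ge1$ bad components, then $A$ is not cyclic and $|A|\ge2^bM$.*

*Proof:* Normalise the embedding. The old columns take distinct values, so $x$ has order $N$ and these values fill the subgroup $\langle x\rangle$. The new columns $vx+jy_v$, for $0<j<n_v$, must lie outside it. Hence $y_v$ has order exactly $n_v=\ell_vq_v$ in $A/\langle x\rangle$. In particular $\ell_v$ and $q_v$ divide $|A|$, and
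$$w_v\notin\langle x\rangle .\tag{9}$$
The elements $z_{v,e,1}$ and $z_{v,e,2}$ are values of different rows. By (7) their difference has order $q_e$. Thus every prime factor of the squarefree number $M$ divides $|A|$.

Now let $K$ be a component such that $A[\ell_K]$ is cyclic and $A[q_e]$ is cyclic for every edge $e$ of $K$. We claim that $K$ is good.

The equation $\ell_Kw=x$ has at most $\ell_K$ solutions in $A$. One of them lies in $\langle x\rangle$, because $\ell_K\ne N$. By (8) and (9), the map $v\mapsto w_v$ takes at most $\ell_K-1$ values on $K$.

Suppose that $w_u=w_v$ for an edge $e=uv$ of $K$. Since $q_u,q_v<q_e$, the table shows that the elements
$$q_uz_{u,e,i}\quad\text{and}\quad q_vz_{v,e,i},\qquad 1\le i\le\tfrac{q_e+1}2,$$
are the values of $q_e+1$ different rows. They are therefore distinct. By (7) and (8), all of them solve $q_e\xi=w_v$. This equation has at most $|A[q_e]|=q_e$ solutions, a contradiction. So $v\mapsto w_v$ is a proper colouring, and the claim follows.

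For each bad component, then, one of its primes $p=\ell_K$ or $p=q_e$ has $A[p]$ noncyclic, and so $p^2$ divides $|A|$. Different components use different primes. This proves both remaining assertions. ∎

For the converse we must exclude all coincidences between vertices of one class. The large prime $N$ removes most of them.

**Lemma 4.** *If all components of $\Gamma$ are good, then $W_\Gamma$ embeds in $\mathbb Z/M$.*

*Proof:* Choose a proper colouring $\kappa$ with $\kappa(v)\in\{1,\dots,\ell_v-1\}$. We specify elements of $\mathbb Z/M=\bigoplus_{p\mid M}\mathbb Z/p$ by their components.

* The element $x$ is $1$ modulo $N$, and $0$ elsewhere.
* The element $y_v$ is $1/n_v$ modulo $N$, is $\kappa(v)/q_v$ modulo $\ell_v$, is $1$ modulo $q_v$, and is $0$ elsewhere.
* The element $z_{v,e,i}$ is $i$ modulo $q_e$, and agrees with $y_v/q_e$ in every other component.

These satisfy (7) and so define a solution $f$. We show that $f$ is injective on each class.

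*Old vertices.* Since $x$ has order $N$, the old vertices of a class have distinct values by (3). These values vanish in all components other than that of $N$.

No new vertex has this property. On an edge strip, the $q_e$-component of the value is $ki$ with $0<k,i<q_e$, which is nonzero. On a vertex strip, the components at $\ell_v$ and $q_v$ are $j\kappa(v)/q_v$ and $j$, with $0<j<\ell_vq_v$, and these do not both vanish. It remains to compare new vertices with each other.

*Positions.* Define the *position* of a new vertex to be the rational number obtained from the table by substituting
$$x=1,\qquad y_v=\frac1{n_v},\qquad z=\frac1{n_vq_e}.$$
The $N$-component of its value is its position reduced modulo $N$. A position has denominator less than $(2P)^3$, and two positions in the same class differ by less than $\nu$. The numerator of their difference thus has absolute value less than $\nu(2P)^6<N$. Hence two new vertices of one class with the same value have the same position.

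*Columns and symbols.* The columns of the vertex strips have the distinct positions $v+j/n_v$. The column of an edge strip in $F_{v,j}$ lies in the open interval
$$\bigl(v+j/n_v,\ v+(j+1)/n_v\bigr).$$
These intervals are disjoint and contain none of the former positions. Since each face $F_{v,j}$ carries at most one strip, all new columns have distinct positions.

The same argument applies to the symbols. Those of an edge strip in $F_{v,j}$ have distinct positions in the open interval of length $1/n_v$ starting at $-(v+1)+(n_v-1-j)/n_v$.

*Rows.* The rows of the vertex strips have the distinct positions $1/n_v$. A row of an edge strip has position $k/(n_vq_e)$ with $0<k<q_e$. Its reduced denominator is divisible by $q_e$ and by no other edge prime. Two different new rows with the same position must therefore belong to two different strips for one edge $e$.

Suppose first that both strips lie at the same end $v$ of $e$. Then the rows have the same $k$, and their values are $kz_{v,e,i}$ and $kz_{v,e,i'}$ with $i\ne i'$. These differ modulo $q_e$.

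Suppose instead that the strips lie at different ends $u$ and $v$. Since $\ell_u=\ell_v$, equality of positions means $k/q_v=k'/q_u$. Thus $q_v$ divides $k$. By (6) we have $k<2q_v$, so $k=q_v$ and $k'=q_u$. Multiplying the two values by $q_e$ gives $w_v$ and $w_u$. Their $\ell_v$-components are $\kappa(v)$ and $\kappa(u)$, which differ because $\kappa$ is proper. ∎

## 7. The Complexity of Cyclic and Minimal Embeddings

*Proof of Theorem 2:* Let $\ell_1,\dots,\ell_n$ be the first $n$ primes exceeding $3n$. Form $\Gamma_i$ from a copy of $\Gamma_0$ by adding a complete graph on $\ell_i-4$ vertices and joining each added vertex to every vertex of $\Gamma_0$. Then $\Gamma_i$ is connected, and its degrees are less than $n+\ell_i\le\frac43\ell_i$. It has a proper colouring with $\ell_i-1$ colours if and only if $\Gamma_0$ is 3-colourable.

Let $\Gamma$ be the disjoint union of the $\Gamma_i$, with labels $\ell_i$. Take $W=W_\Gamma$ and $M$ as in Section 5. The primes $\ell_i$ are polynomially bounded in $n$, so the construction runs in polynomial time.

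A bipyramid becomes a cycle when its two rows are deleted, so it has treewidth at most $4$. Clique sums preserve this bound, which proves *1*.

If $\Gamma_0$ is 3-colourable, all components of $\Gamma$ are good, and Lemmas 3 and 4 give *2*. Otherwise all $n$ components are bad, and Lemma 3 gives *3*. The infinite cyclic group is excluded because $x$ has order $N$. ∎

*Proof of Corollary 3:* Suppose a trade of size $t$ embeds in a cyclic group. By Lemma 1 it embeds in $\mathbb Z/D$ for some $D\le3^{t/2}$. The number $D$ and the $t+2$ values form a certificate with $O(t^2)$ bits, which can be checked in polynomial time. So the problem lies in NP. Since 3-colourability is NP-complete [GJS], Theorem 2 shows that the problem is NP-complete.

The trade in Theorem 2 has size $t\le n^{c}$ for an absolute constant $c$. Put $\delta=1/(2c)$. Then $2t^\delta\le2\sqrt n<n$ for $n\ge5$. An estimate of $\mu(W)$ within a factor $2^{t^\delta}$, in either direction, therefore distinguishes $\mu(W)=M$ from $\mu(W)\ge2^nM$. It thus decides whether $\Gamma_0$ is 3-colourable. ∎

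## 8. Open Questions

**A. The constant in the rank bound.** Theorem 1 gives the order of growth of the largest value of $\rho(W,B)$, but not its leading constant, which lies between $1$ and $2$. In the proof, differences of order at least $4$ are already separated by $\lceil\log_2t\rceil$ characters. The gap comes from differences of order $2$ and $3$. We expect the constant to be $1$, but have not proved it.

**B. Higher rank.** Corollary 3 treats groups of rank one. Is embeddability in a group of rank at most $m$ NP-complete for each fixed $m$? Our construction does not extend directly, since a vertex strip has too few faces to carry about $q_e^m/2$ edge strips.

**C. Both mates.** Our reduction controls the embeddings of $W$ only. We have not determined the complexity of deciding whether $W$ and $B$ both embed in cyclic groups.
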